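\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\Stwo}{\mathbb S^2}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\title{An $h$-principle for pseudospherical fronts\\ and circular K-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every continuous map of a square into $\R^3\times\Stwo$ is a uniform limit of real analytic fronts of Gau{\ss} curvature $-1$ with their normals. It is also a uniform limit of K-nets and of circular K-nets. On the whole plane, every continuous map is approximated in the fine topology, after a change of parameters, by a weakly complete pseudospherical front. Finitely many members of the associated family and the developing map to the hyperbolic plane can be prescribed at the same time, independently of each other. The curvature survives limits that are bounded in $C^\alpha$ for some $\alpha>1/2$, and this exponent is sharp.
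\end{abstract}

\section{Introduction}
By Hilbert's theorem \cite{Hilbert} no complete smooth surface in $\R^3$ has Gau{\ss} curvature $-1$. The global objects of the theory are therefore \emph{pseudospherical fronts}. These may have cuspidal edges and other singularities but keep a smooth unit normal, and they correspond to the solutions of the sine-Gordon equation \cite{BranderSing}. A front is determined by two functions of one variable, through the nonlinear d'Alembert formula of Krichever \cite{Krichever} and Toda \cite{Toda}.

The discrete counterparts are the \emph{K-nets} of Sauer \cite{Sauer} and Wunderlich \cite{Wunderlich}, whose integrable structure was found by Bobenko and Pinkall \cite{BP}, and the \emph{circular K-nets}, or \emph{cK-nets} \cite{KS,Schief,BPW}. Hoffmann and Sageman-Furnas \cite{HSF} tied the two classes together by a $2\times2$ Lax representation, within the curvature theory of \cite{HSFW}. Bobenko, Matthes and Suris \cite{BMS} proved that each smooth pseudospherical surface is a limit of K-nets.

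We study the converse question. If nets or fronts of curvature $-1$ converge together with their normals, what can be said about the limit? One might expect a weak solution of $K=-1$, or at least an object depending on a few functions of one variable. We show that nothing can be said: \emph{every continuous map is such a limit}. This is proved for real analytic fronts in Theorem~\ref{thm:square}, for K-nets and cK-nets in Theorem~\ref{thm:nets}, and for weakly complete fronts on the whole plane in Theorem~\ref{thm:plane}. Three points deserve comment.

\begin{enumerate}
\item The flexibility does not come from low regularity, as it does in the Nash--Kuiper theorem \cite{Kuiper}. The approximating maps are smooth solutions of a determined hyperbolic system, and the normals are approximated too. In particular, smooth wave maps into $\Stwo$ are dense among all continuous maps of a characteristic square.
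\item The members of an associated family determine each other, yet their shapes are independent up to an arbitrarily small error. The same is true of the developing map to the hyperbolic plane $H^2$. Hilbert's theorem says that this map is never a diffeomorphism of $\R^2$ onto $H^2$. By Corollary~\ref{cor:hilbert} it can be arbitrarily close to a homeomorphism.
\item The approximating fronts have singularities and the nets have folds, and we make no claim about immersed surfaces. A convergence theorem for cK-nets thus needs some a priori hypothesis. Theorem~\ref{thm:rigid} shows that a H\"older bound with exponent above $1/2$ suffices.
\end{enumerate}

The idea is to treat one asymptotic line as the state of a control system. It is moved by the flow in the other asymptotic direction, and the geodesic curvature of a single transversal line is the control. We show that the line can be steered along any family of curves of its own length. The tools are classical. We use the bracket approximation behind the Chow--Rashevskii theorem, as in the ensemble control of Agrachev, Baryshnikov and Sarychev \cite{ABS}, and its approximate Banach space version due to Dudnikov and Samborskii \cite{DS} (see also \cite{KM}). We also use one-dimensional convex integration \cite{Gromov} and transformation operators for the Dirac equation \cite{LS}. Dorfmeister and Sterling \cite{DoSt} studied the d'Alembert formula for continuous potentials, for which the limits are still pseudospherical. We know of no earlier result in which they are arbitrary.

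The rest of this section recalls the loop group description of fronts. Sections~\ref{sec:paths} and~\ref{sec:steer} contain the two approximation mechanisms. They are applied to a square in Section~\ref{sec:square}, to nets in Section~\ref{sec:nets}, and to the plane in Section~\ref{sec:plane}. Section~\ref{sec:rigid} treats the H\"older threshold.

\subsection{Preliminaries and notation}
We identify $\R^3$ with the imaginary quaternions, so that $[u,v]=2u\times v$. Let $\p$ be the span of $\qi,\qj$, let $\Sone\subset\p$ be its unit circle, and put $\T=\exp(\R\qk)$. The complex unit $i$ commutes with the quaternions, and $\langle\cdot,\cdot\rangle$ is extended complex bilinearly.

Fix distinct positive numbers $\lambda_1=1,\lambda_2,\dots,\lambda_r$, and a number $R$ such that they all lie in $(1/R,R)$. Consider the Banach algebra of series
\[
g=\sum_{m\in\Z}g_m\lambda^m,\qquad \|g\|=\sum|g_m|R^{|m|}<\infty,
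\]
with $g_m\in\R+\R\qk$ for even $m$ and $g_m\in\p$ for odd $m$. Let $G$ be the group of those $g$ that are unit quaternions for real $\lambda$. Let $G_+$ and $G_-$ be the subgroups without negative, respectively positive, powers of $\lambda$. Let $G_\pm^0\subset G_\pm$ be the subgroups with constant term $1$. Then $G_\pm=G_\pm^0\T$ and $G_+\cap G_-=\T$. We call $\lambda^mv$ a \emph{monomial} if $m$ is odd and $v\in\{\qi,\qj\}$, or if $m$ is even and $v=\qk$. The monomials span a dense subspace of $\Lie G$.

\begin{theorem}[Birkhoff decomposition, Brander \cite{Brander}]\label{thm:birkhoff}
The map $(h_+,h_-)\mapsto h_+h_-^{-1}$ is a real analytic diffeomorphism $G_+\times G_-^0\to G$.
\end{theorem}

Here is why it holds globally. The rank two bundle over the Riemann sphere defined by $g\in G$ has an antilinear structure of square $-1$ covering $\lambda\mapsto\bar\lambda$. If the bundle were nontrivial, its unique line subbundle of positive degree would be invariant, which is impossible over a real point. So $g$ factors. The normalized factors are unique and hence inherit the symmetries of $g$. They have finite norm because each is $g^{\pm1}$ times the other, and the inverse function theorem gives analyticity.

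\subsection{Pseudospherical fronts and their associated family}
For $g\in G$ the value $g(i)$ lies in the copy of $SU(1,1)$ with Lie algebra $\R\qk\oplus i\p$. We write $H^2=SU(1,1)/\T$, with the metric of curvature $-1$. Put
\[
\E=(\mathbb S^3\ltimes\R^3)^r\times SU(1,1),\qquad E=(\R^3\times\Stwo)^r\times H^2 ,
\]
and let $d$ be the product distance on $E$. The Sym formula defines a homomorphism
\[
\rho:G\to\E,\qquad
\rho(g)=\Bigl(\bigl(g(\lambda_s),\,2\lambda_s\,\partial_\lambda g(\lambda_s)\,g(\lambda_s)^{-1}\bigr)_{s=1}^r,\ g(i)\Bigr).
\]
Let $\pi:\E\to E$ act by $(g,t)\mapsto(t,\Ad(g)\qk)$ on the first $r$ factors and by the quotient map on the last. It is a torus bundle, and $\pi(e\rho(g))$ depends only on $e$ and $g\T$.

\begin{definition}
An \emph{extended frame} on a rectangle is a smooth map $\Phi$ into $G$ with
\[
\Phi^{-1}d\Phi=\tfrac12\lambda\,p\,dX-\tfrac12\lambda^{-1}q\,dY+\alpha\,\qk ,
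\]
where $p,q$ take values in $\Sone$ and $\alpha$ is a real one-form. For any $e\in\E$ we call
\[
\Psi=\pi(e\rho(\Phi))=(f^1,n^1,\dots,f^r,n^r,x)
\]
an \emph{extended front}, and $(f,n)=(f^1,n^1)$ a \emph{pseudospherical front}.
\end{definition}

Differentiation gives unit vector fields $P,Q\perp n$ with
\begin{equation}\label{eq:lelieuvre}
f_X=P,\qquad f_Y=Q,\qquad n_X=P\times n,\qquad n_Y=-Q\times n .
\end{equation}
Thus $f$ has curvature $-1$ wherever it is immersed, and $X,Y$ are arclength parameters on the asymptotic lines. The angle $\omega$ from $P$ to $Q$ solves $\omega_{XY}=\sin\omega$, and $n$ is a wave map, that is, $n_{XY}\parallel n$. The $(f^s,n^s)$ are members of the associated family, each placed by its own rigid motion. The \emph{developing map} $x$ pulls the hyperbolic metric back to $|df|^2$. Finally $|df|^2+|dn|^2=2(dX^2+dY^2)$. This metric is complete when the domain is $\R^2$, and the front is then called \emph{weakly complete}.

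\subsection{The nonlinear d'Alembert formula}
For $a\in G_+$ and $b\in G_-$ factor $b^{-1}a=h_+h_-^{-1}$ and put
\[
H(a,b)=ah_-=bh_+ .
\]
The map $H$ is real analytic, and the coset $H(a,b)\T$ equals $aG_-\cap bG_+$. In particular it depends only on $a\T$ and $b\T$.

A \emph{control} is a bounded measurable function $u$ with values in $\p$, on an interval containing $0$. A \emph{unit control} takes values in $\Sone$. Define paths $a[u]$ in $G_+^0$ and $b[u]$ in $G_-^0$ by
\[
a'=\tfrac12\lambda\,a\,u,\qquad b'=-\tfrac12\lambda^{-1}b\,u,\qquad a(0)=b(0)=1 .
\]

\begin{theorem}[Krichever \cite{Krichever}, Toda \cite{Toda}]\label{thm:dalembert}
For smooth unit controls $p,q$ the map $\Phi(X,Y)=H(a[p](X),b[q](Y))$ is an extended frame. Every extended frame with $\Phi(0,0)=1$ has this form, up to a $\T$-valued right factor.
\end{theorem}
\begin{proof}
From $\Phi=bh_+$ we see that $\Phi^{-1}\Phi_X$ has no negative powers. From $\Phi=ah_-$ we see that its only positive power is $\frac12\lambda p$. The argument for $Y$ is symmetric. Conversely, an extended frame lies in $\Phi(X,0)G_-\cap\Phi(0,Y)G_+$, and along the axes it equals some $a[p]$ and $b[q]$ modulo $\T$.
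\end{proof}

We call $p,q$ the \emph{data} of the front. Any point can serve as the origin, and prolonging the data smoothly prolongs the front.

\section{Limits of fronts and nets}
The basic effect is already visible on one asymptotic line.

\begin{example}[Thin helices]
Take $p(X)=\Ad(e^{cX\qk/2})\qi$ on $[0,c]$, and write $X=c\tau$. Then
\[
a[p]=\exp\bigl(\tfrac\tau2(c\lambda\qi+c^2\qk)\bigr)\exp\bigl(-\tfrac\tau2c^2\qk\bigr)
=\exp\bigl(\tfrac14\lambda^2\tau\qk\bigr)+O(c^{-1})
\]
as $c\to\infty$, because $\frac12\sqrt{c^4+c^2\lambda^2}=\frac12c^2+\frac14\lambda^2+O(c^{-2})$. The helices converge to $f=\tau\qk$ with normal $n=\qk$. So the limit moves in the direction of its own normal.
\end{example}

The limit involves $\lambda^2$, although the data involve only $\lambda$. We first produce all higher powers in the same way, and then show that they suffice to move an asymptotic line at will.

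\subsection{Approximating paths by asymptotic lines}\label{sec:paths}

\begin{lemma}\label{lem:rho}
Let $\ell$ be a linear functional on $\Lie\E$. Suppose that its values on $d\rho(\lambda^mv)$, for monomials $\lambda^mv$, decay faster than every exponential as $m\to+\infty$, or as $m\to-\infty$. Then $\ell=0$. In particular $d\rho$ maps each of $\Lie G_\pm^0$ onto $\Lie\E$.
\end{lemma}
\begin{proof}
We have $d\rho(\lambda^mv)=((\lambda_s^mv,2m\lambda_s^mv)_s,i^mv)$. Fix $v$ and write $m=2l$ or $m=2l+1$. Then $\ell(d\rho(\lambda^mv))$ has the form
\[
\sum_s(\alpha_s+\beta_sm)(\lambda_s^2)^l+\gamma(-1)^l .
\]
The bases are distinct and nonzero, so this sequence decays superexponentially only if all its coefficients vanish. As $v$ varies, the coefficients are nonzero multiples of the values of $\ell$ on a basis.
\end{proof}

In the next two lemmas $\Gamma$ is one of $G_+^0$, $G_-^0$, $\E$, and $c[u]$ denotes $a[u]$, $b[u]$, $\rho(b[u])$, respectively. In each case $c^{-1}c'=\zeta(u)$ for a linear map $\zeta$. The image of $\zeta$ generates a dense subalgebra of $\Lie\Gamma$, because brackets of $\lambda\qi$ and $\lambda\qj$ give all monomials of positive degree, and because of Lemma~\ref{lem:rho}.

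\begin{lemma}\label{lem:chow}
Let $g:[0,1]^2\to\Gamma$ be continuous with $g(\tau,0)=1$. Then $g$ is a uniform limit of maps $(\tau,s)\mapsto c[u_\tau](s)$ with the following properties. The controls $u_\tau$ are step functions on a partition independent of $\tau$, their values are continuous in $\tau$, and $u_\tau=0$ whenever $g(\tau,\cdot)\equiv1$.
\end{lemma}
\begin{proof}
Call $g$ attainable if the conclusion holds. Concatenations in $s$ of attainable maps are attainable. So is a uniform limit $g$ of attainable maps that are constant in $s$ whenever $g(\tau,\cdot)$ is.

Let $\mathfrak a$ be the set of $\xi\in\Lie\Gamma$ such that $\exp(s\,t(\tau)\xi)$ is attainable for every continuous real function $t$. This set is closed and contains $\zeta(\p)$. The formulas
\begin{align*}
e^{t(\xi+\eta)}&=\lim\bigl(e^{t\xi/M}e^{t\eta/M}\bigr)^M,\\
e^{t_1t_2[\xi,\eta]}&=\lim\bigl(e^{t_1\xi/M}e^{t_2\eta/M}e^{-t_1\xi/M}e^{-t_2\eta/M}\bigr)^{M^2}
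\end{align*}
hold uniformly for bounded parameters, and the partial products converge to the corresponding one-parameter paths. With $t_1=\sqrt{|t|}$ and $t_2=\operatorname{sgn}(t)\sqrt{|t|}$ they show that $\mathfrak a$ is a subalgebra. Hence $\mathfrak a=\Lie\Gamma$.

A general $g$ is approximated by a concatenation of paths $\exp(s\eta_l(\tau))$, where $\eta_l(\tau)=\log(g(\tau,s_{l-1})^{-1}g(\tau,s_l))$ for a fine partition $(s_l)$. Each $\eta_l$ is a uniform limit of finite sums $\sum t_j(\tau)\xi_j$ whose coefficients vanish wherever $\eta_l$ does. The first formula shows that the corresponding paths are attainable.
\end{proof}

For a control on $[0,L]$ put $|u|_*=\sup_Y|\int_0^Yu|$.

\begin{lemma}\label{lem:unit}
Consider controls on $[0,L]$ with $|u|\le1$.
\begin{enumerate}
\item We have $\sup\|c[u]-c[v]\|\le C_L|u-v|_*$.
\item Every such control is a $|\cdot|_*$-limit of smooth unit controls.
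\item Let $u_\tau$ be an $L^1$-continuous path of such controls, and let $q_0$ be a smooth unit control with $|q_0-u_0|_*<\eta$. Then $q_0$ is the initial point of a $C^1$-continuous path of smooth unit controls with $|q_\tau-u_\tau|_*<6\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), integrate $(c[u]c[v]^{-1})'=c[u]\zeta(u-v)c[v]^{-1}$ by parts.

For (2), approximate $u$ by a step function and write each value as the mean of two unit vectors. Alternate rapidly between them, and smooth the angle at the jumps.

For (3), choose a partition $(\tau_l)$ such that $u_\tau$ varies by less than $\eta$ in $L^1$ on each subinterval. Choose smooth unit controls within $\eta$ of the $u_{\tau_l}$, beginning with $q_0$, and let $\theta_l$ be their angle functions. Let $\chi$ be a smooth step that decreases from $1$ to $0$ over an interval of length $\eta/2$. Between $\tau_l$ and $\tau_{l+1}$ use the angle
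\[
\chi(Y-s)\,\theta_{l+1}(Y)+(1-\chi(Y-s))\,\theta_l(Y),
\]
where $s$ carries the step across $[0,L]$. This control is within $4\eta$ of the one that equals $u_{\tau_{l+1}}$ before the step and $u_{\tau_l}$ after it. The latter is within $2\eta$ of $u_\tau$.
\end{proof}

\begin{corollary}\label{cor:path}
Let $g:[0,1]\to G_+^0$ be continuous with $g(0)=1$, and let $\delta>0$. For every sufficiently large $L$ there is a smooth unit control $p$ on $[0,L]$ with $\|a[p](Ls)-g(s)\|<\delta$ for all $s$. One may take $p$ real analytic, or else prescribe its Taylor series at $0$. The same holds for $G_-^0$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:chow} gives a control $u$ on $[0,1]$. For large $L$ the control $u(\cdot/L)/L$ is bounded by $1$, and Lemma~\ref{lem:unit} applies. The last assertions need only $L^1$-small changes of $p$.
\end{proof}

\subsection{Steering an asymptotic line}\label{sec:steer}
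Fix $L>0$. A point $(e,q)$ of the Banach manifold
\[
\mathcal M=\E\times C^1([0,L],\Sone)
\]
represents the asymptotic line $Y\mapsto\pi(e\rho(b[q](Y)))$.

For $g\in G_+$ write $H(g,b[q](Y))=gh_-(Y)=b[q](Y)h_+(Y)$. Then
\[
h_-^{-1}h_-'=-\tfrac12\lambda^{-1}\Ad(h_+^{-1})q+h_+^{-1}h_+' ,
\]
and the left side has only negative powers of $\lambda$. Hence
\begin{equation}\label{eq:dress}
H(g,b[q])=g\,b[\tilde q],\qquad \tilde q=\Ad\bigl(h_+|_{\lambda=0}\bigr)^{-1}q .
\end{equation}
By Theorem~\ref{thm:birkhoff}, the rule $(e,q)\cdot g=(e\rho(g),\tilde q)$ is a smooth right action of $G_+$ on $\mathcal M$. This is the dressing action.

\begin{lemma}\label{lem:dense}
At every point of $\mathcal M$, the velocities of this action form a dense subspace of the tangent space.
\end{lemma}
\begin{proof}
Let $\theta$ be the angle of $q$, and identify the tangent space with $\Lie\E\oplus C^1([0,L])$. Put $z=1/\lambda$ and $b=b[q]$, and expand
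\[
n(Y,z)=\Ad(b(Y))\qk=\sum_{m\ge0}w_m(Y)z^m .
\]
Here $w_m$ lies in $\R\qk$ for even $m$ and in $\p$ for odd $m$. Picard iteration shows that $\|w_m\|_{C^1}$ decays faster than every exponential.

Differentiate $h_+=b^{-1}gh_-$ at $g=1$ in the direction of a monomial $\xi=\lambda^mv$ with $m\ge0$. The constant term of the derivative is that of $\Ad(b^{-1})\xi$, namely $\langle v,w_m\rangle\qk$. By \eqref{eq:dress} the velocity generated by $\xi$ is therefore
\[
\bigl(d\rho(\xi),\ -2\langle v,w_m\rangle\bigr).
\]
Suppose that a continuous functional $(\ell,\Lambda)$ annihilates all these vectors. By the Hahn--Banach theorem it is enough to show that it vanishes.

Lemma~\ref{lem:rho} gives $\ell=0$. So $\Lambda$ annihilates the components of every $w_m$, and hence those of $n(\cdot,z)$ for every real $z$. Since $w_0=\qk$, it annihilates the constants. Thus $\Lambda(u)=\int u'\,d\mu$ for a finite signed measure $\mu$ on $[0,L]$.

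Put $Q=\Ad(b)q$ and $Q^\perp=\Ad(b)(\qk\times q)$. The Frenet equations read
\[
n'=zQ^\perp,\qquad (Q^\perp)'=-zn-\theta'Q,\qquad Q'=\theta'Q^\perp .
\]
So $\int Q^\perp(Y,z)\,d\mu(Y)=0$ for real $z\ne0$, and by continuity for all real $z$. For $W=n+iQ^\perp$ we have
\[
W'=-izW-i\theta'Q,\qquad Q'=\frac{\theta'}{2i}(W-\overline W),
\]
with initial values that do not depend on $z$.

Solve this system for $(W,Q,\overline W)$ by iterating in the terms that contain $\theta'$. The term of order zero in $W$ is $e^{-izY}W(0)$. The term of order $j\ge1$ is a sum of at most $2^j$ integrals over the simplex $0=Y_0<Y_1<\dots<Y_j<Y_{j+1}=Y$. Each integrand is $e^{-izs}$ times an amplitude that is independent of $z$ and bounded by $C^j$, where
\[
s=\sum_{l=0}^j\epsilon_l(Y_{l+1}-Y_l),\qquad \epsilon_l\in\{0,\pm1\},\qquad |\epsilon_{l+1}-\epsilon_l|=1 .
\]
Note that $|s|\le Y$ and $\partial s/\partial Y_1=\pm1$. Using $s$ in place of $Y_1$, the integral becomes $\int_{-Y}^Ye^{-izs}\kappa_j(Y,s)\,ds$ with $|\kappa_j|\le C^jL^{j-1}/(j-1)!$. These bounds are summable.

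Now $\langle\overline W(0),W(0)\rangle=2$ and $\langle\overline W(0),\overline W(0)\rangle=0$. It follows that
\[
i\langle\overline W(0),Q^\perp(Y,z)\rangle=e^{-izY}+\int_{-Y}^Ye^{-izs}\kappa(Y,s)\,ds
\]
with a bounded Borel function $\kappa$ independent of $z$. Integrating against $\mu$, we find that the measure
\[
\mu+\Bigl(\int_{[|s|,L]}\kappa(Y,s)\,d\mu(Y)\Bigr)ds
\]
on $\R$ has zero Fourier transform, so it is zero. Hence $\mu$ has a density $m$ with $|m(s)|\le\|\kappa\|_\infty\int_s^L|m|$. Gronwall's inequality gives $\mu=0$.
\end{proof}

\begin{theorem}\label{thm:steer}
Let $(e_\tau,q_\tau)$, $\tau\in[0,1]$, be a continuous path in $\mathcal M$, and let $\delta>0$. There is a continuous path $g_\tau$ in $G_+^0$ with $g_0=1$ such that, for all $\tau$ and $Y$,
\[
d\Bigl(\pi\bigl(e_0\,\rho(H(g_\tau,b[q_0](Y)))\bigr),\ \pi\bigl(e_\tau\,\rho(b[q_\tau](Y))\bigr)\Bigr)<\delta .
\]
\end{theorem}
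\begin{proof}
Let $U\subset\mathcal M$ be open and connected, and let $y_0\in U$. Call $y_0\cdot g_1$ reachable if $g_\tau$ is a continuous path in $G_+$ starting at $1$ with $y_0\cdot g_\tau\in U$ for all $\tau$. Let $\mathcal C$ be the closure in $U$ of the set of reachable points. By continuity, an orbit of a one-parameter subgroup that starts in $\mathcal C$ stays in $\mathcal C$ as long as it stays in $U$. We claim that $\mathcal C=U$.

Let $y\in\mathcal C$. Work in a chart in which the closed ball $\mathcal B$ of radius $4\eta$ about $y$ lies in $U$, and let $\|y'-y\|<\eta$. Ekeland's principle \cite{Ekeland}, applied on the complete space $\mathcal C\cap\mathcal B$, gives a point $y_*$ of this space with $\|y_*-y'\|<\eta$ and
\[
\|w-y'\|\ge\|y_*-y'\|-\tfrac12\|w-y_*\|\qquad\text{for all }w\in\mathcal C\cap\mathcal B .
\]
Suppose $y_*\ne y'$. By Lemma~\ref{lem:dense}, some one-parameter subgroup has at $y_*$ a velocity within $1/4$ of the unit vector pointing to $y'$. Along its orbit the distance to $y'$ initially decreases at rate at least $3/4$, while the speed is at most $5/4$. This contradicts the inequality. So $y'\in\mathcal C$. Thus $\mathcal C$ is open and closed in $U$, which proves the claim.

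Now cover the given path by a chain of small connected open sets $U_1,\dots,U_J$, where $U_l$ contains the part $\tau_{l-1}\le\tau\le\tau_l$. During that time interval, move inside $U_l$ to a point of $U_l\cap U_{l+1}$. This gives a path $g_\tau$ for which $(e_0,q_0)\cdot g_\tau$ is as close to $(e_\tau,q_\tau)$ as we wish. The estimate follows from \eqref{eq:dress}. Finally, multiply $g_\tau$ on the right by the inverse of its constant term, which does not change $H(g_\tau,b)\T$.
\end{proof}

All results of Sections~\ref{sec:paths} and~\ref{sec:steer} hold, with the same proofs, when $X$ and $Y$ exchange their roles.

\subsection{Fronts on a square}\label{sec:square}

\begin{theorem}\label{thm:square}
Let $\Theta:[0,1]^2\to E$ be continuous and let $\delta>0$. For every sufficiently large $L$ there is a real analytic extended front $\Psi$ on $[0,L]^2$ with
\[
d\bigl(\Psi(L\tau,Ls),\Theta(\tau,s)\bigr)<\delta\qquad\text{for all }(\tau,s)\in[0,1]^2 .
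\]
\end{theorem}
\begin{proof}
Lift $\Theta$ to a continuous map $\tilde\Theta$ into $\E$, and put $e_\tau=\tilde\Theta(\tau,0)$. Apply Lemma~\ref{lem:chow} to $e_\tau^{-1}\tilde\Theta(\tau,s)$. Slow the resulting controls down, so that they are bounded by $1$ on some interval $[0,l]$. Lemma~\ref{lem:unit} then gives a $C^1$-continuous path of unit controls $q_\tau$ with
\[
d\bigl(\pi(e_\tau\rho(b[q_\tau](ls))),\Theta(\tau,s)\bigr)<\delta/3 .
\]
By Theorem~\ref{thm:steer} there is a path $g_\tau$ in $G_+^0$ such that $\pi(e_0\rho(H(g_\tau,b[q_0](ls))))$ is within $2\delta/3$ of $\Theta(\tau,s)$.

By Corollary~\ref{cor:path}, for all large $L$ the paths $g_\tau$ and $b[q_0](ls)$ are approximated by $a[p](L\tau)$ and $b[q](Ls)$, with real analytic unit controls $p,q$ on $[0,L]$. Since $H$ is continuous, the front with data $p,q$ has the required property.
\end{proof}

The wave map equation is invariant under scaling, so we obtain the following.

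\begin{corollary}
Real analytic solutions of $n_{XY}\parallel n$ are dense in $C^0([0,1]^2,\Stwo)$.
\end{corollary}

\subsection{K-nets and circular K-nets}\label{sec:nets}
Subscripts $1,2$ denote lattice shifts. The K-nets that we use have planar vertex stars and a single edge length $\sin\beta$. Their unit normals turn by the angle $\beta$ about the edges of one direction and by $-\beta$ about those of the other. As in \cite{HSF}, a cK-net is a net $f$ of concircular quadrilaterals with unit normals $n$ such that $f_j-f$ is parallel to $n_j-n$ and orthogonal to $n_j+n$ on each edge, and
\begin{equation}\label{eq:K}
K=\frac{\det(n_{12}-n,\,n_2-n_1,\,\nu)}{\det(f_{12}-f,\,f_2-f_1,\,\nu)}=-1
\end{equation}
on each face, where $\nu$ is the face normal.

\begin{theorem}\label{thm:nets}
Let $(F,N):[0,1]^2\to\R^3\times\Stwo$ be continuous and let $\delta>0$. For every sufficiently large $M$ there is a cK-net on $\{0,\dots,M\}^2$ with
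\[
|f(k,\ell)-F(k/M,\ell/M)|+|n(k,\ell)-N(k/M,\ell/M)|<\delta
\]
at all vertices. Its edges have length $O(1/M)$, and its faces have four distinct vertices and nonzero area. There is also a K-net with edges of length $O(1/M)$ satisfying the same inequality.
\end{theorem}
\begin{proof}
\emph{K-nets.} Take a front from Theorem~\ref{thm:square}, with data $p,q$ on $[0,L]$. Put $t=L/(2M)=\tan(\beta/2)$. For large $M$ and $u\in\Sone$ the loops
\[
U(u)=\frac{1+t\lambda u}{\sqrt{1+t^2\lambda^2}},\qquad V(u)=\frac{1-t\lambda^{-1}u}{\sqrt{1+t^2\lambda^{-2}}}
\]
lie in $G_+^0$ and $G_-^0$. Let $a_k=U(p_0)\cdots U(p_{k-1})$ and $b_\ell=V(q_0)\cdots V(q_{\ell-1})$, where $p_k=p(kL/M)$ and $q_\ell=q(\ell L/M)$. These are Euler approximations of $a[p]$ and $b[q]$. Hence $\Phi(k,\ell)=H(a_k,b_\ell)$ converges uniformly to the frame of the front. Put $(f,n)=\pi(e\rho(\Phi))$, evaluated at $\lambda_1=1$.

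This is Kobayashi's discrete d'Alembert formula \cite{Kobayashi}, and we recall why it gives a K-net. The loop $\Phi^{-1}\Phi_1$ lies in $G_+$ and also in $G_-U(p_k)G_-$. So its product with $\sqrt{1+t^2\lambda^2}$ is a polynomial of degree one in $\lambda$. Comparing norms shows that $\Phi^{-1}\Phi_1\in U(\Sone)\T$. Likewise $\Phi^{-1}\Phi_2\in V(\Sone)\T$.

The Sym formula now shows that the four neighbors of a vertex $(f,n)$ are, in cyclic order,
\begin{equation}\label{eq:star}
\begin{aligned}
&(f+\sin\beta\,P,\ \cos\beta\,n+\sin\beta\,P\times n), &&(f+\sin\beta\,Q,\ \cos\beta\,n-\sin\beta\,Q\times n),\\
&(f+\sin\beta\,P',\ \cos\beta\,n+\sin\beta\,P'\times n), &&(f+\sin\beta\,Q',\ \cos\beta\,n-\sin\beta\,Q'\times n),
\end{aligned}
\end{equation}
with unit vectors $P,Q,P',Q'\perp n$. So we have a K-net.

We may assume that at every interior vertex these four vectors are distinct and $P-P'$ is not parallel to $Q-Q'$. Indeed, each such condition is the nonvanishing of a real analytic function of $(p_k,q_\ell)\in(\Sone)^{2M}$. This function is not identically zero, because the data may equally well be prescribed on the row and column through that vertex. So an arbitrarily small change of the $p_k,q_\ell$ achieves all the conditions.

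\emph{Circular K-nets.} We use Wunderlich's passage to diagonals \cite{Wunderlich,HSFW}. The four points in \eqref{eq:star} lie on a circle. Between the first two, the position changes by $\sin\beta\,(Q-P)$ and the normal by $-\sin\beta\,(Q+P)\times n$. These vectors are parallel, and both are orthogonal to the sum of the two normals. The other three edges behave in the same way.

The diagonals of the quadrilateral are $\sin\beta\,(P-P')$ and $\sin\beta\,(Q-Q')$. Those of its Gau{\ss} image are $\sin\beta\,(P-P')\times n$ and $-\sin\beta\,(Q-Q')\times n$. So \eqref{eq:K} holds.

Consequently, a K-net as above on $\{0,\dots,2M\}^2$ restricts to a cK-net under $(k,\ell)\mapsto(k+\ell,k-\ell+M)$. Transplant $(F,N)$ to the tilted square inscribed in $[0,1]^2$, extend it continuously to $[0,1]^2$, and apply the first part.
\end{proof}

\subsection{Weakly complete fronts}\label{sec:plane}
On the whole plane a change of parameters cannot be avoided, since an arc $Y_0\le Y\le Y_1$ of an asymptotic line has the same length for every $X$. To sweep out a large region we first lengthen the line without going anywhere, and then distribute the slack along it.

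\begin{lemma}\label{lem:stage}
Let $\Psi$ be an extended front on $B=[X_0,0]\times[0,l]$. Let $\Theta:[X_0,1]\times[0,l]\to E$ be continuous and equal to $\Psi$ on $B$, and put $\Theta(X,Y)=\Theta(X,l)$ for $Y>l$. Let $\delta>0$. Then $\Psi$ can be prolonged to an extended front on a rectangle $B'=[X_0,X_1]\times[0,L]$, with $X_1\ge1$ and $L>l$, in such a way that the following holds. For every small $\eta>0$ there is a homeomorphism
\[
\psi:B'\to[X_0,1]\times[0,l+\eta]
\]
that maps sides to corresponding sides, is the identity on $B$, and satisfies $d(\Psi,\Theta\circ\psi)<\delta$.
\end{lemma}
\begin{proof}
Below, $\approx$ means that the error can be made uniformly as small as we wish. Write $\Psi=\pi(e\rho(H(a[p],b[q])))$ and $\gamma=e\rho(b[q])$. Lift $\Theta$ on $[0,1]\times[0,l]$ to a map $\tilde\Theta$ into $\E$ with $\tilde\Theta(0,\cdot)=\gamma$.

\emph{Step 1: following $\Theta$.} For a fine partition $0=Y_0<\dots<Y_J=l$, define $\epsilon_j(\tau)\in\E$ by
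\[
\tilde\Theta(\tau,Y_j)=\tilde\Theta(\tau,Y_{j-1})\,\gamma(Y_{j-1})^{-1}\gamma(Y_j)\,\epsilon_j(\tau).
\]
Then $\epsilon_j\approx1$ and $\epsilon_j(0)=1$. With the partition fixed, apply Lemma~\ref{lem:chow} to the paths $\exp(s\log\epsilon_j(\tau))$. Slow the resulting controls down until they are bounded by $1$, and insert the $j$-th of them into $q$ at the point $Y_j$.

This gives an $L^1$-continuous path of controls $u_\tau$, $0\le\tau\le1$, on an interval $[0,L]$ with $L>l$. Let $\sigma:[0,L]\to[0,l]$ be the nondecreasing map that collapses the inserted intervals. Then $u_0=\sigma'\,q\circ\sigma$, and
\[
\tilde\Theta(\tau,0)\,\rho(b[u_\tau](Y))\approx\tilde\Theta(\tau,\sigma(Y)).
\]

\emph{Step 2: distributing the slack.} Put $\sigma_{-1}(Y)=\min(Y,l)$. For $-1\le\tau\le0$ put
\[
\sigma_\tau=(1+\tau)\sigma-\tau\sigma_{-1},\qquad u_\tau=\sigma_\tau'\,q\circ\sigma_\tau .
\]
These controls are bounded by $1$, they are $L^1$-continuous in $\tau$, and $e\rho(b[u_\tau])=\gamma\circ\sigma_\tau$. For $\tau\ge0$ put $\sigma_\tau=\sigma$. With $\tau^+=\max(\tau,0)$ and $e_\tau=\tilde\Theta(\tau^+,0)$ we then have, for $-1\le\tau\le1$,
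\[
e_\tau\,\rho(b[u_\tau](Y))\approx\tilde\Theta(\tau^+,\sigma_\tau(Y)).
\]

\emph{Step 3: prolonging the data.} The control $u_{-1}$ equals $q$ on $[0,l]$ and vanishes on $[l,L]$. Prolong $q$ to a smooth unit control $q_{-1}$ on $[0,L]$ with $|q_{-1}-u_{-1}|_*\approx0$. Then $b[q_{-1}](Y)\approx b[q](l)$ for $Y\ge l$. So the prolonged front satisfies $\Psi(X,Y)\approx\Psi(X,l)$ on $[X_0,0]\times[l,L]$.

Lemma~\ref{lem:unit} gives a path of unit controls $q_\tau$ that starts at $q_{-1}$ and has $|q_\tau-u_\tau|_*\approx0$. Apply Theorem~\ref{thm:steer} to $(e_\tau,q_\tau)$, and then Corollary~\ref{cor:path}. We obtain a smooth prolongation of $p$ to $[X_0,X_1]$, with $X_1\ge1$, such that for $X\ge0$
\[
\Psi(X,Y)\approx\Theta(\tau^+,\sigma_\tau(Y)),\qquad \tau=2X/X_1-1 .
\]

\emph{Step 4: the homeomorphism.} Put
\[
\hat\sigma_{-1}=\sigma_{-1}+\eta\,\frac{(Y-l)^+}{L-l},\qquad \hat\sigma_0=\sigma+\eta\,\frac YL .
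\]
Interpolate affinely for $-1\le\tau\le0$, and let $\hat\sigma_\tau=\hat\sigma_0$ for $\tau\ge0$. Each $\hat\sigma_\tau$ is an increasing homeomorphism $[0,L]\to[0,l+\eta]$ within $\eta$ of $\sigma_\tau$. Define
\[
\psi(X,Y)=
\begin{cases}
(X,\ \hat\sigma_{-1}(Y)), & X\le0,\\
\bigl((1-\eta)\tau^++\eta(\tau+1)/2,\ \hat\sigma_\tau(Y)\bigr), & X\ge0.
\end{cases}
\]
This is a homeomorphism of the required kind. The estimate follows from Step 3 and the uniform continuity of $\Theta$.
\end{proof}

\begin{theorem}\label{thm:plane}
Let $\Theta:\R^2\to E$ and $\varepsilon:\R^2\to(0,\infty)$ be continuous. There are a smooth extended front $\Psi$ on $\R^2$ and a homeomorphism $\varphi$ of $\R^2$ such that
\[
d(\Psi,\Theta\circ\varphi)<\varepsilon\circ\varphi\qquad\text{on all of }\R^2 .
\]
In particular, every continuous map $\R^2\to\R^3\times\Stwo$ is approximated in this sense by a weakly complete pseudospherical front.
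\end{theorem}
\begin{proof}
We may assume $\varepsilon<1$, which is less than the injectivity radius of $E$. We construct increasing rectangles $B_k$ and $D_k$, a front $\Psi$ on $B_k$, and a homeomorphism $\varphi:B_k\to D_k$. The homeomorphism maps sides to corresponding sides, and the inequality holds on $B_k$. At each step $\Psi$ and $\varphi$ are prolonged without being changed.

To start, take any front with $\Psi(0)=\Theta(0)$, a small square $B_0=D_0$, and $\varphi=\mathrm{id}$.

For the inductive step choose a side of $B_k$. After a translation, and possibly reflections and an exchange of $X$ and $Y$, it is the right side of $B_k=[X_0,0]\times[0,l]$. Write $\varphi=(\varphi_1,\varphi_2)$, and extend it to the homeomorphism
\[
\bar\varphi(X,Y)=\varphi\bigl(\min(X,0),\min(Y,l)\bigr)+\bigl(X^+,(Y-l)^+\bigr)
\]
of $[X_0,1]\times[0,l+1]$. It maps each $[X_0,1]\times[0,l+\eta]$ onto a rectangle.

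On $B_k$ we have $\Psi=\exp_{\Theta\circ\bar\varphi}(v)$ for a continuous vector field $v$ along $\Theta\circ\bar\varphi$ with $|v|<\varepsilon\circ\bar\varphi$. Extend $v$ continuously to $[X_0,1]\times[0,l]$, and cut it off so that this inequality persists. Put $\Theta'=\exp_{\Theta\circ\bar\varphi}(v)$, and continue $\Theta'$ constantly in $Y$ for $Y>l$. By compactness there is $\delta>0$ such that, for small $\eta$,
\[
d(\Theta',\Theta\circ\bar\varphi)+\delta<\varepsilon\circ\bar\varphi\qquad\text{on }[X_0,1]\times[0,l+\eta].
\]
Apply Lemma~\ref{lem:stage} to $\Theta'$ and $\delta$. Then $B_{k+1}=B'$ and $\bar\varphi\circ\psi$ complete the step.

The chosen side has moved outwards by at least $1$, both in $B_k$ and in $D_k$. Choosing the four sides in turn, we make both sequences exhaust $\R^2$.
\end{proof}

\begin{remark}
The front can be chosen so that $f$ is an immersion on a dense open set. Each prolongation of $p$ is subject only to an $L^1$-open condition and to smoothness at the junction, so we can take $p$ nowhere real analytic. Suppose that $\sin\omega$ vanished on an open set. Then the data on some horizontal line would be constant on an interval, since their angle has derivative $-\omega_X$. By the analyticity of $H$, the control $p$ would be analytic on that interval.
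\end{remark}

\begin{corollary}\label{cor:hilbert}
Let $F:H^2\to\R^3$ and $\varepsilon:H^2\to(0,1)$ be continuous. There are an entire solution of the sine-Gordon equation, with front $f$ and developing map $x$, and a homeomorphism $\varphi:\R^2\to H^2$ such that
\[
\operatorname{dist}(x,\varphi)+|f-F\circ\varphi|<\varepsilon\circ\varphi .
\]
In particular, $x$ is proper and maps onto $H^2$.
\end{corollary}
\begin{proof}
Identify $H^2$ with $\R^2$. Apply Theorem~\ref{thm:plane}, with $\varepsilon/2$, to $\Theta=(F,N,\mathrm{id})$ for any continuous $N$. A map at bounded distance from a homeomorphism onto $H^2$ is proper of degree $\pm1$.
\end{proof}

For example, $F$ may be a $C^1$ isometric embedding of $H^2$ \cite{Kuiper}, or a constant. In the second case the front lies in an arbitrarily small ball while its developing map covers the whole hyperbolic plane.

\subsection{When the curvature survives}\label{sec:rigid}
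In this section fronts are rescaled linearly to the unit square, and the vertices of a net are placed on a uniform grid in that square.

\begin{theorem}\label{thm:rigid}
Let a sequence of pseudospherical fronts, or of cK-nets on grids of mesh tending to zero, converge uniformly to a $C^1$ map $(F,N)$. Suppose that the sequence $(f,n)$ is bounded in $C^\alpha$ for some $\alpha>1/2$. Then
\[
\langle N,dF\rangle=0,\qquad F_X\times F_Y=-N_X\times N_Y .
\]
So $F$ has normal $N$ and curvature $-1$ wherever it is immersed. The conclusion fails for $\alpha=1/2$.
\end{theorem}
\begin{proof}
For a front, \eqref{eq:lelieuvre} shows that $\langle n,df\rangle=0$ and that $f\times df+n\times dn$ is closed.

For a cK-net, interpolate $f$ and $n$ linearly along the edges. The integral of $\langle n,df\rangle$ over an edge is $\frac12\langle n_j+n,f_j-f\rangle=0$. The integral of $f\times df+n\times dn$ around a face is twice the sum of the vector areas of the face and of its Gau{\ss} image. This vanishes by \eqref{eq:K}.

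In both cases, therefore, the first form integrates to zero along coordinate segments and the second around coordinate rectangles. For nets we use grid lines converging to the given ones. The restrictions to these lines converge in $C^{\alpha'}$ for $1/2<\alpha'<\alpha$, and the integral $\int u\,dv$ is continuous on $C^{\alpha'}\times C^{\alpha'}$ by Young's theorem \cite{Young}. So the same integrals vanish for $(F,N)$. Stokes' theorem gives the assertion.

For sharpness take the thin helices of the example, together with any fixed data $q$. As functions of $\tau$, the paths $a[p]$ have Lipschitz constant $O(c)$ and lie within $O(c^{-1})$ of a fixed smooth path. So they are bounded in $C^{1/2}$. Since $H$ is smooth, the fronts are bounded in $C^{1/2}$ and converge uniformly to a smooth map. On the line $Y=0$ this map has $F_\tau=N=\qk$, so $\langle N,dF\rangle\ne0$.
\end{proof}

\end{document}
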